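# Structure relaxation up to a white-noise background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mode-coupling equations for a simple liquid are considered with inertia, a regular memory kernel, and a positive but arbitrarily small friction. It is proven that, after one rescaling of time, the density correlators differ by at most $C/t$ from completely monotone functions which depend only on the equilibrium structure. The spectra differ by a bounded background. The constant $C$ is uniform in the coupling coefficients: in the liquid, in the glass, and across glass-transition singularities of any order. An example shows that no choice of master functions can improve the order $1/t$.

## I. Introduction

When a liquid is cooled or compressed towards its glass transition, its density correlators $\Phi_q(t)$ develop a slow and stretched decay. Mode-coupling theory (MCT) describes this evolution by nonlinear integro-differential equations [1,2]. These equations have two kinds of input. The coupling coefficients are fixed by the equilibrium structure. The inertia, the friction and the regular memory kernel specify the transient motion.

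Franosch, Götze, Mayr and Singh [3] argued that the transient enters the slow dynamics through a single time $t_0$. For $t\gg t_0$ they obtained $\Phi_q(t)=F_q(t/t_0)$, with master functions $F_q$ which are fixed by the structure and are superpositions of Debye processes. This is an asymptotic statement about the approach to a critical point. Its derivation takes the critical power law as given and discards the transient at low frequencies, without an estimate of the error. Simulations support the statement [4]. Fuchs and Voigtmann [5] extended the transient-free equations to short times. They noticed that a solution is specified by one amplitude per wave vector, although only one number should matter at long times.

Rigorous work has established existence and uniqueness of the solutions [6] and complete monotonicity for overdamped motion [7,8]. With inertia and friction, the long-time limit is known to exist [9]. We know of no published bound for the difference between the slow dynamics of two transients.

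This paper proves two propositions. The first is the estimate

$$|\Phi_q(t)-F_q(t/t_0)|\le C/t , \tag{1}$$

valid for all times and uniformly in the coupling coefficients. No asymptotic law and no genericity of the singularity is assumed. Equation (1) goes beyond the leading-order scaling laws, since it also makes every correction larger than $1/t$ independent of the transient. The second proposition is that the order $1/t$ is optimal.

Sections III–V show that the linearized dynamics forgets every perturbation except a change of the time scale. Sections VI and VII extend this to the nonlinear problem by analytic continuation in the friction. Section VIII proves optimality.

## II. Basic equations

Wave vectors are labeled $q=1,\dots,M$. Products and inequalities of vectors are meant componentwise, and $|\cdot|$ is the maximum norm or the associated matrix norm. A star denotes convolution on $[0,t]$, and $\hat G(s)=\mathcal L[G]=\int_0^\infty e^{-st}G\,dt$. The MCT equations are

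$$\mu_q\ddot\Phi_q+\nu_q\dot\Phi_q+\Phi_q+[K_q+\mathcal F_q(\Phi)]*\dot\Phi_q=0,\qquad \Phi_q(0)=1,\quad \mu_q\dot\Phi_q(0)=0, \tag{2}$$

$$\mathcal F_q(x)=\sum_kV_{q,k}x_k+\sum_{k,l}V_{q,kl}x_kx_l ,\qquad V_{q,k},V_{q,kl}\ge0 . \tag{3}$$

Here $\mu_q=\Omega_q^{-2}$ for Newtonian dynamics with bare frequencies $\Omega_q$, and $\mu_q=0$ for Brownian dynamics. Put $r_q(s)=\nu_q+\hat K_q(s)$. A real transient $(\mu,\nu,K)$ is called admissible if

$$0\le\mu_q,\nu_q\le\Gamma,\qquad \operatorname{Re}r_q(s)\ge\nu_*>0\ \ (\operatorname{Re}s>0),\qquad |t^jK^{(j)}(t)|\le\frac{\Gamma_j}{(1+t)^{2}}\ \ (j\ge0). \tag{4}$$

For example, any $\nu_q>0$ may be combined with a correlation function $K_q$ consisting of finitely many damped oscillations. The transient may depend on $V$. The rescaled function $\Phi(\lambda t)$ solves Eq. (2) for the transient

$$(\mu/\lambda^2,\ \nu/\lambda,\ K(\lambda t)). \tag{5}$$

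The master function $F$ is defined as the solution for $(\mu,\nu,K)=(0,1,0)$, so it depends on $V$ alone. Two theorems of Götze and Sjögren [7] will be used. For $\mu=K=0$ the solution is completely monotone. Its long-time limit $f$ is the largest solution in $[0,1]^M$ of

$$x=(1-x)\mathcal F(x), \tag{6}$$

and is obtained by iterating $x\mapsto\mathcal F(x)/(1+\mathcal F(x))$ from $x=1$.

The coefficients $V$ range over a compact set $\mathcal V$, with two assumptions for each $V\in\mathcal V$:

- (H1) Every $\mathcal F_q$ contains a nonzero quadratic term.
- (H2) At every solution $x\in[0,1]^M$ of Eq. (6), the Jacobian $\mathcal F'(x)$ is irreducible or zero.

Both hold for a purely quadratic functional with positive coefficients, and for the schematic model $v_1x+v_2x^2$ with $v_2>0$. Some condition like (H2) is needed, because uncoupled modes have independent time scales.

The letters $c,C$ denote positive constants which depend only on $M$, $\mathcal V$ and the constants in Eq. (4). We write $y\asymp z$ for $cz\le y\le Cz$.

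**First proposition.** *For every $V\in\mathcal V$ and every admissible transient there is a $t_0\asymp1$ such that $D(t)=\Phi(t_0t)-F(t)$ obeys*

$$\Big|\int_0^tD\,dt'\Big|+t\,|D(t)|+t^2|\dot D(t)|\le C\qquad\text{for all }t>0 . \tag{7}$$

This contains Eq. (1). Splitting the Laplace integral at $t=1/|s|$ and integrating both pieces by parts, one also gets

$$|\hat\Phi(s)-t_0\hat F(t_0s)|\le C\qquad\text{for all }\operatorname{Re}s>0. \tag{8}$$

**Second proposition.** *There are a set $\mathcal V$ with $M=2$ and two admissible transients for which no common master functions, with scales $t_0\asymp 1$, achieve an error $o(1/t)$ uniformly in $V$.*

## III. The master functions

Put

$$p=-\dot F,\quad m=\mathcal F(F),\quad A=\mathcal F'(F),\quad n=-\dot m=Ap,\quad P=p*p,\quad u=tp . \tag{9}$$

The function $u$ is the response of $F$ to a change of the time scale. The equation of motion reads $F=p+m*p$, or $1/\hat p=1+s+s\hat m$. Differentiation with respect to $s$ gives $u=P+P*(Au)$. Hence $U=P*W$, where

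$$U=\int_0^tu,\qquad W=1+\int_0^tAu=AU+e,\qquad e=1+\int_0^t(-\dot A)U . \tag{10}$$

All estimates will be expressed through

$$Z=\sum_qU_q,\qquad E=1+\int_0^t\frac{Z(t')^2}{t'^2}\,dt' . \tag{11}$$

The functions $p$, $n$ and $-\dot A$ are completely monotone, and $\int_0^\infty p_q\le1$. From $\dot p+(1+m(0))p=n*p$ one gets $p_q\ge e^{-Ct}$. Thus $1-F_q$, $U_q$ and $\int_0^tP_q$ exceed $c$ for $t\ge1/2$.

Since $p$ and $n$ decrease, so do $U/t^2$ and $W/t^2$. Complete monotonicity gives $t^j|p^{(j)}(t)|\le C_j|p(t/2)|$, and likewise for $n$. It follows that

$$Z\le Mt,\quad \dot Z\le \frac{2Z}t,\quad \int_0^\infty\frac{Z}{t^2}\,dt\le M,\quad |p^{(j)}|+|n^{(j)}|+|A^{(j+1)}|\le \frac{C_jZ}{t^{2+j}}, \tag{12}$$

$$E(2t)\le8E(t),\qquad E\ge1+Z^2/(3t)\ge Z/\sqrt t . \tag{13}$$

The uniform integrability of $Z/t^2$ will replace all information about power laws.

For $t\ge1$ there hold

$$0\le F-(1-F)m\le CZ/t,\qquad 0\le(1-F)^2W-U\le CZ^2/t . \tag{14}$$

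The first difference equals $p(t)+\int_0^t[m(t-x)-m(t)]p(x)\,dx$. The range $x<t/2$ contributes at most $n(t/2)U(t)$, and the range $x>t/2$ at most $p(t/2)W(t)$. The second difference equals $\int_0^t\!\int_0^tp(x)p(y)[W(t)-W(t-x-y)]\,dx\,dy$, with $W=0$ for negative times. Its bracket is at most $2W(t)(x+y)/t$. Since $W\le CZ$, Eq. (14) follows.

Next we show that the modes are comparable:

$$U_q\asymp W_q\asymp Z\quad(t\ge1),\qquad e_q\asymp E\quad(t\ge0). \tag{15}$$

The relation $U_q\asymp W_q$ follows from $W(t/2)\int_0^{t/2}P\le U(t)\le W(t)$.

Call a matrix $c_1$-irreducible if it remains nonzero and irreducible when all entries below $c_1$ are deleted. By (H2) and compactness, there is a $c_1>0$ with the following property. If $V$ is within $c_1$ of $\mathcal V$, and $x\in[0,1]^M$ solves Eq. (6) up to an error $c_1$, then $\mathcal F'(x)$ is $c_1$-irreducible or has norm at most $1/2$. Only this consequence of (H2) will be used. All estimates therefore hold also for nonnegative $V$ in a neighborhood of $\mathcal V$.

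Let $T_1$ be the supremum of the times $t\ge1$ at which $A(t)$ is $c_1$-irreducible, with $T_1=1$ if there are none. Since $A$ decreases, $A_{qk}(t)\ge c_1$ implies $W_q(t)\ge c_1U_k(t)$. Hence $U_q\asymp Z$ up to $T_1$.

If $T_1<\infty$, the integral bound in Eq. (12) provides a $t_1\in(T_1,CT_1]$ at which the first error in Eq. (14) is below $c_1$. Then $|A(t_1)|\le1/2$, and $|U(t)|\le|W(t_1)|+|U(t)|/2$ for $t\ge t_1$. Thus $Z(\infty)\le CZ(T_1)$, and $U_q\asymp Z$ holds for all times. Finally,

$$e_q=1+\sum_{k,l}V_{q,kl}\int_0^t\frac{(U_kU_l)'}{t'}\,dt' .$$

Partial integration, (H1) and Eq. (13) give $e_q\asymp E$.

The last result of this section identifies the window of slow relaxation. *There is a $T_*\in[1,\infty]$ with $Z(\infty)\le CZ(T_*)$ such that*

$$A(t)\text{ is }c_1\text{-irreducible},\qquad E\le CZ^2/t,\qquad u_q\asymp Z/t\qquad(1\le t<T_*). \tag{16}$$

It suffices to show that $Z$ can grow only by a bounded factor once one of these properties fails. For the first property this has just been done.

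Suppose that $E(T)\ge C_1Z(T)^2/T$ for some $T\ge1$. Assume that there is a first time $t>T$ with $U_q(t)=2U_q(T)$ for some $q$. Then

$$W(t)\le W(T)+A(T)U(T)=2W(T)-e(T),\qquad F(T)-F(t)\le U(T)/T .$$

Equations (14) and (15) yield

$$2U_q(T)\le(1-F_q(t))^2W_q(t)\le2U_q(T)+CZ(T)^2/T-cE(T).$$

This is impossible if $C_1$ is large. Therefore $Z(\infty)\le2Z(T)$.

Suppose finally that $t^2p_q(t)\le\delta Z(t)$ for some $q$ and some $t\ge1$. Put $T=t/\sqrt\delta$. Since $p_q$ decreases, $U_q(T)\le2Z(t)$. So $Z(T)\le CZ(t)$, with $C$ independent of $\delta$. Consequently $E(T)\ge Z(t)^2/(3t)\ge c\,\delta^{-1/2}Z(T)^2/T$. For a sufficiently small fixed $\delta$ the preceding paragraph applies. This proves Eq. (16).

## IV. The linearized dynamics

The linearization of Eq. (2) at $F$ is

$$LD=\dot D+(1+m(0))D-n*D-p*(AD).$$

For $D(0)=0$ one has $D=P*(AD)+p*LD$. In particular, $Lu=p$. We study the problem

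$$LD=bp+R,\qquad D(0)=0, \tag{17}$$

where $b$ is a constant vector and $R$ is continuously differentiable for $t\ge1$. The following norms are used:

$$\|D\|_T=\sup_{t\le T}\Big\{\Big|\int_0^tD\Big|+(1+t)|D|\Big\}+\sup_{1\le t\le T}t^2|\dot D|,\qquad N(T)=|b|+\|D\|_T,$$

$$[R]_\gamma=\int_0^1|R|+\sup_{t\ge1}t^\gamma(|R|+t|\dot R|).$$

Equation (12) gives $\|u\|_T\le CZ(T)$ for $T\ge1$. Partial integration bounds the primitive of $AD$ by $C\sup|\int D|$. On any fixed time interval, Gronwall's inequality gives $N\le C(|b|+[R]_{3/2})$. Three further estimates are needed.

**Comparison.** *If $T\ge2$ and $w$ vanishes on $[0,T/2]$, then*

$$|w(t)|\le C\frac{Z(t)}{E(T)}\sup_{x\le t}|Lw(x)|,\qquad \Big|\int_0^tw\Big|\le C\frac{Z(t)}{E(T)}\sup_{x\le t}\Big|\int_0^xLw\Big| . \tag{18}$$

Consider the positive Volterra operator $\mathcal Ky=P*(Ay+\int_0^t(-\dot A)y)$. Let $y$ be the vector of moduli of $w$ or of $\int w$, and let $\varrho$ be the corresponding supremum. Then $y\le\mathcal Ky+\varrho$ on $[T/2,t]$.

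On the other hand, $U=\mathcal KU+P*1$. Let $\bar U$ equal $U$ from $T/2$ on, and zero before. From $T/2$ on,

$$\bar U-\mathcal K\bar U\ge e(T/4)\int_0^{T/4}P\ge cE(T).$$

Iterating the two Volterra inequalities gives $y\le\varrho\bar U/(cE(T))$, which is Eq. (18).

**Regularity.** *Every solution of Eq. (17) obeys*

$$N(T)\le C\Big(|b|+\sup_{t\le T}\Big|\int_0^tD\Big|+[R]_{3/2}\Big). \tag{19}$$

We may take $T$ large. Write $N=N_0+N_1$ with $N_1=\sup_{1\le t\le T}t^2|\dot D|$. Let $\zeta$ be a fixed smooth function of $t/T$ which rises from 0 at $T/2$ to 1 at $3T/4$. Then

$$L(\zeta D)=\zeta(bp+R)+\dot\zeta D+H,\qquad H(t)=\sum_{(g,y)}\int_0^t[\zeta(t)-\zeta(t-x)]\,g(x)\,y(t-x)\,dx . \tag{20}$$

The sum runs over $(g,y)=(n,D)$ and $(p,AD)$. For $T/2\le t\le T$, split the integral at $x=\theta T$, where $\theta\le1/4$.

For $x<\theta T$, the bracket is $O(x/T)$ and its time derivative is $O(x/T^2)$. This part contributes at most $CZ(\theta T)N/T^3$ to $\dot H$.

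For $x>\theta T$, use $t'=t-x$ as integration variable. By Eq. (12), the derivatives of order $j$ of $[\zeta(t)-\zeta(t')]g(t-t')$ are bounded by $C_\theta Z(T)/T^{2+j}$. Differentiate in $t$ and integrate by parts against the primitive of $y$. This part contributes at most $C_\theta Z(T)N_0/T^3$ to $\dot H$.

The function $w=(\zeta D)'$ obeys $Lw=(L(\zeta D))'+p*(\dot A\zeta D)$. Up to time $T$, therefore,

$$|Lw|\le C\,\frac{1+Z(\theta T)}{T^3}N_1+C_\theta\frac{Z(T)}{T^3}N_0+C\,T^{-5/2}[R]_{3/2}.$$

Equation (13) gives $Z(T)Z(\theta T)\le3\sqrt\theta\,TE(T)$, as well as $Z(T)^2\le3TE(T)$ and $Z(T)\le\sqrt T E(T)$. So Eq. (18) yields

$$T^2|\dot D(T)|\le C(\sqrt\theta+T^{-1/2})N_1+C_\theta N_0+C[R]_{3/2}.$$

Choose $\theta$ small, take the supremum over times up to $T$, and use Gronwall's bound for small times. The term with $N_1$ is absorbed, leaving $N_1\le C(N_0+[R]_{3/2})$. For $t\ge2$, Taylor's formula gives $t|D(t)|\le(2/\theta')\sup|\int D|+C\theta'N_1$. A second absorption with small $\theta'$ proves Eq. (19).

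**Growth.** *For $2\le T\le t$,*

$$N(t)\le C\,\big(Z(t)/Z(T)\big)^2\,\big(N(T)+[R]_{3/2}\big). \tag{21}$$

On $[T/2,T]$, the same splitting gives $|H|\le CZ(T)N(T)/T^2$. At a time $x\ge T$, the function $H$ involves $D$ only on $[0,3T/4]$. Partial integration then gives $|H(x)|\le CN(T)|p(x-3T/4)|$. Since $\int_{T/4}^t|p|\le4Z(t)/T$, Eq. (20) implies

$$\int_0^t|L(\zeta D)|\le CN(T)Z(t)/T+CT^{-1/2}[R]_{3/2}.$$

By Eqs. (18) and (13), the primitive of $\zeta D$ is bounded by the right-hand side of Eq. (21). The primitive of $(1-\zeta)D$ is at most $CN(T)$. Now Eq. (19) gives Eq. (21).

## V. Loss of memory

The central step of the proof is the following statement. *If $R$ vanishes for $t\ge T\ge2$, there is a number $\kappa$ with*

$$|\kappa|+\|D-\kappa u\|_\infty\le CS,\qquad S=N(T)+[R]_{3/2}. \tag{22}$$

The argument is related in spirit to Hopf's contraction of oscillations [10] and to Brown's use of monotone kernels in renewal theory [11].

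If $T\ge T_*$, Eq. (21) gives the claim with $\kappa=0$. So let $T<T_*$. Combine $\int_0^tD$ and $b+\int_0^tAD$ into a vector $Y(t)$ with $2M$ components. Let $X=(U,W)$ be the same vector for $u$, and set $X=Y=0$ for negative times. Let $[\alpha(t),\beta(t)]$ be the smallest closed interval containing all chord slopes

$$\frac{Y_i(t)-Y_i(t')}{X_i(t)-X_i(t')},\qquad t'<t,\quad i=1,\dots,2M,$$

and put $\Delta=\beta-\alpha$. We shall show that $\Delta\le CS/Z$.

At $t=T$, the numerators are at most $CS\min(1,1-t'/T)$ in modulus. By Eq. (16), the denominators are at least $cZ(T)\min(1,1-t'/T)$. Hence $|\alpha(T)|,|\beta(T)|\le CS/Z(T)$.

**The intervals shrink.** Fix $t_1\ge T$, and put $w=\beta(t_1)u-D$ and $\tilde Y=\beta(t_1)X-Y$. On $(-\infty,t_1]$, each component of $\tilde Y$ is largest at $t_1$. Therefore $w(t_1)\ge0$. Partial integration also gives $\int_{[0,t_1]}g\,d\tilde Y_i\ge0$ for every nonnegative increasing $g$.

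For $t>t_1$ one has

$$\dot w+(1+m(0))w=n*w+p*(Aw)+(\beta(t_1)-b)p .$$

The last term, together with the contributions of the times $t'\le t_1$ to the convolutions, is a sum of such integrals. Here $g(t')$ is $n_q(t-t')$ or $p_q(t-t')$. So on $[t_1,\infty)$ the function $w$ solves a Volterra equation with nonnegative kernel, source and initial value. Thus $w\ge0$, and in the same way $D\ge\alpha(t_1)u$.

Let $d^+(t)$ and $d^-(t)$ be the largest and the smallest of the ratios $D_q/u_q$. All ratios $\dot Y_i/\dot X_i$ lie between them. A chord slope ending at $t_2>t_1$ is a weighted mean of a chord slope ending at $t_1$ and of these ratios on $[t_1,t_2]$. The latter carry a weight of at least $1-X_i(t_1)/X_i(t_2)$. Hence the intervals $[\alpha,\beta]$ are nested. Letting $t_2\downarrow t_1$, one finds almost everywhere

$$\dot\Delta\le-\omega\,[\Delta-(d^+-d^-)],\qquad \omega=\min_i\dot X_i/X_i\le2/t . \tag{23}$$

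**The modes are aligned.** Let $T\le t<T_*$, and put $\varepsilon=Z/t$ and $B_{qk}=(1-F_q)^2A_{qk}$. Split the convolutions in Eq. (17) at $t/2$. Use the bound on $\dot D$ for the recent half and partial integration for the early half. This gives

$$n*D=(m(0)-m)D+O(N\varepsilon/t),\qquad p*(AD)=(1-F)AD+O(N\varepsilon/t).$$

The terms $\dot D$ and $bp$ are of the order of these errors. Multiplying the equation by $1-F$ and using Eq. (14), one obtains the first of the bounds

$$|(1-B)D|\le CN(t)\varepsilon/t,\qquad |(1-B)u|\le C\varepsilon^2,\qquad |(1-B)U|\le C\varepsilon Z . \tag{24}$$

The second is the special case $D=u$. The third follows from Eqs. (10) and (14)–(16).

For any vector $x$, with $\xi=x/u$,

$$((1-B)x)_q=\xi_q((1-B)u)_q+\sum_kB_{qk}u_k(\xi_q-\xi_k).$$

All weights $B_{qk}u_k$ are at most $C\varepsilon$. By Eq. (16), they are at least $c\varepsilon$ on the edges of a strongly connected graph. Along such an edge $q\to k$, the identity gives

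$$\max\xi-\xi_k\le C\big(\max\xi-\xi_q+|(1-B)x|/\varepsilon+|x|\big).$$

Following a path from the largest to the smallest $\xi_q$, one gets

$$\max\xi-\min\xi\le C\big(|(1-B)x|/\varepsilon+|x|\big). \tag{25}$$

Apply this first to $x=U$. The ratios $U_q/u_q$ then differ by at most $CZ$. The quotient $Z/\dot Z$ is a weighted mean of them. So is $W_q/\dot W_q$, up to the term $e_q/(Au)_q\le CZ$. Hence $1/\omega\le Z/\dot Z+CZ$, which implies

$$\omega\ge\dot Z/Z-CZ/t^2 . \tag{26}$$

Next fix $t$ and consider $D-\alpha(t)u$. It solves Eq. (17) with $b-\alpha(t)$ in place of $b$, and its chord slopes at $t$ lie in $[0,\Delta(t)]$. Therefore $|Y-\alpha(t)X|\le C\Delta(t)Z(t)$ on all of $[0,t]$. By Eq. (19), its norm $N(t)$ is at most $C(\Delta Z+S)$. Equations (24) and (25) now give

$$d^+-d^-\le C(\Delta Z+S)/t . \tag{27}$$

Equations (23), (26) and (27) combine to

$$(\Delta Z)'\le C\,\frac{Z}{t^2}\,(\Delta Z+S).$$

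Since $\Delta$ decreases, the singular part of its derivative is nonpositive, and the inequality can be integrated. By Eq. (12), $\Delta Z\le CS$ on $[T,T_*)$.

Choose $\kappa$ in all the nested intervals. Then $|\kappa|\le CS$, and $|Y-\kappa X|\le CS$ up to $T_*$. Equation (19) bounds $\|D-\kappa u\|_{T_*}$. If $T_*<\infty$, Eq. (21) extends the bound to all times. This proves Eq. (22).

**Sources of unbounded support.** Use a smooth partition of unity to write $R=\sum R_j$, with $R_0$ supported in $[0,4]$ and $R_j$ in $[2^j,2^{j+2}]$. Attach $b$ to $R_0$. For $j\ge1$ the corresponding solution vanishes up to time $2^j$, so Eq. (21) bounds its constant $S$ by $C2^{-j/4}[R]_{7/4}$. Summation shows that every solution of Eq. (17) obeys, for some $\kappa$,

$$|\kappa|+\|D-\kappa u\|_T\le C\big(|b|+[R]_{7/4}\big) \tag{28}$$

with $T=\infty$. The same holds for a problem given only on $[0,T]$ with $T\ge2$. One continues $R$ linearly and cuts it off on $[T,2T]$.

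## VI. Complex friction

In the theory of composite media, effective parameters are studied as holomorphic functions of complex material constants [12]. The MCT equations allow a similar treatment.

Fix $\mu$, and let $r(s)$ be any bounded holomorphic vector function on $\operatorname{Re}s>0$ with $\operatorname{Re}r_q\ge\nu_*/2$. The constants in this section depend on $\sup|r|$. The Laplace transform of Eq. (2) is

$$\hat\Phi=\frac1{s+1/\Sigma},\qquad \chi:=1-s\hat\Phi=\frac1{1+s\Sigma},\qquad \Sigma=\mu s+r+\mathcal L[\mathcal F(\Phi)] . \tag{29}$$

Following Haussmann [6], we iterate these equations, starting from $\Phi=1$. Suppose that each $\Phi_q$ is the Fourier transform of a probability measure, which need not be symmetric. Products of such functions are of the same type. Hence $\operatorname{Re}\Sigma\ge\nu_*/2$ and $|s\chi|\le2/\nu_*$. The new $\hat\Phi_q$ has positive real part, and $s\hat\Phi_q\to1$ for $s\to\infty$. By Nevanlinna's representation theorem, the new $\Phi_q$ is again such a Fourier transform.

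Two inputs yield outputs with $\hat\Phi'-\hat\Phi''=\chi'\chi''(\Sigma'-\Sigma'')$. By Plancherel's theorem, the iteration is a contraction in $L^2(e^{-2\sigma t}dt)$ for large $\sigma$. The formula $\Phi(t)=1-(2\pi i)^{-1}\int e^{st}\chi\,ds/s$ shows that the iterates are locally equicontinuous in $t$ and holomorphic in $r$.

Thus there is a solution which is a Fourier transform of probability measures. *It obeys $|\Phi|\le1$ and is holomorphic in $r$.* The same estimate gives uniqueness among bounded functions. It also gives continuous dependence on $(V,\mu,r)$, uniformly on bounded time intervals. For admissible transients this function is the solution of Eq. (2).

Next we show

$$|\chi|\le\frac C{1+|s|},\qquad|\mu s^2\chi|\le C . \tag{30}$$

First let $r$ be a constant $\bar\nu\ge\nu_*$ with $\bar\nu^2\ge4\mu_q(1+\mathcal F_q(1))$ for all $q$. Then $g=1/(1+\mathcal F(1)+\bar\nu s+\mu s^2)$ is the transform of a nonnegative function. If an iterate is nonnegative and decreasing, then $\chi=\sum_jg^{j+1}\mathcal L[-\partial_t\mathcal F(\Phi)]^j$ is the transform of a nonnegative function with integral at most 1. The next iterate is then nonnegative and decreasing too. Hence $|s\hat\Phi|\le2$ for $r=\bar\nu$.

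For general $r$, consider $\bar\nu+z(r-\bar\nu)$ with $z$ in a fixed complex neighborhood of $[0,1]$. There $\hat\Phi_q(s)$ is holomorphic in $z$ with positive real part. By the Schwarz–Pick lemma, its moduli at $z=0$ and $z=1$ are comparable, uniformly in $s$. So $|\chi|\le C$, and the first bound follows.

Multiplication by $\Phi_k(t)$ averages a Laplace transform over vertical shifts, and so does not increase its supremum. Hence $s\mathcal L[\mathcal F(\Phi)]=\mathcal F(1)+\mathcal L[\mathcal F'(\Phi)\dot\Phi]$ is bounded. The identity $\chi(1+s\Sigma)=1$ then gives the second bound.

For admissible transients we need the estimates

$$\|\dot\Phi\|_{L^2}\le C,\qquad\|\mu\ddot\Phi\|_{L^2}\le C|\mu|^{1/2},\qquad|t^j\Phi^{(j)}(t)|\le C_j . \tag{31}$$

The first two follow from Eq. (30) and Plancherel's theorem. For the third we make the inertia complex as well.

Let $\Phi^0,\chi^0$ belong to $(\mu,r+\psi)$, where $\psi$ is holomorphic and $\sup|\psi|<\nu_*/4$. For small complex $z$, define $G$ by

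$$\hat G=\frac{z\mu s(\chi^0)^2}{1+z\mu s^2\chi^0},\qquad\text{so that}\quad|\hat G|\le\frac{C|z|}{(1+|s|)^2}.$$

The function $\Phi^0+G$ has $1/\chi=1/\chi^0+z\mu s^2$. It therefore solves Eq. (29) for $((1+z)\mu,r)$ if

$$\psi=\mathcal L[\mathcal F(\Phi^0+G)-\mathcal F(\Phi^0)] .$$

The right-hand side is holomorphic in $(\psi,z,r)$ and bounded by $C|z|$. For the terms linear in $G$ this bound follows from the averaging property, and for the quadratic ones from $\|G\|_{L^2}\le C|z|$. By Cauchy's estimate, the right-hand side is a contraction of the ball $\sup|\psi|\le\nu_*/8$ for $|z|\le c$. Its fixed point is holomorphic in $(z,r)$.

Thus $\Phi(t)$ extends holomorphically in $(z,r)$ to a ball of fixed radius, with a bound independent of $t$. By Eqs. (4) and (5), $\Phi(\lambda t)$ corresponds to a smooth curve through the center of this ball, with bounded derivatives. Cauchy's estimates for the derivatives at $\lambda=1$ complete the proof of Eq. (31).

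## VII. The time scale $t_0$

**The nonlinear terms.** Let $\Phi$ belong to an admissible transient, and put $D=\Phi-F$. Suppose that

$$|D(t)|\le\eta\,(1+t)^{-0.95}\quad\text{on }[0,T],\qquad 2\le T\le\infty,\quad\eta\le C. \tag{32}$$

Write $\mathcal F(\Phi)=m+AD+Q$, where $Q$ is quadratic in $D$, and put $h(t)=\int_t^T(Q+K)$. Subtracting the two equations of motion gives Eq. (17) with

$$b=\nu-1+h(0),\qquad R=-\big[p*h+(AD+Q+K)*D\big]'-(\nu-1)\dot D-\mu\ddot\Phi .$$

With $\delta=|\mu|^{1/2}+\Gamma_0+\Gamma_1+\Gamma_2$, we claim

$$|h(0)|+[R]_{7/4}\le C\big(\delta+\eta^{4/3}+|\nu-1|\,\eta^{2/3}\big). \tag{33}$$

Use the Landau–Kolmogorov inequality on $[t/2,t]$ to interpolate between Eq. (32) and Eq. (31) with $j=40$. This gives

$$t^j|D^{(j)}|\le C\eta^{0.95}(1+t)^{-0.9},\qquad j=0,1,2 .$$

Applying this bound to $|\dot D|^{3/4}$ and the $L^2$ bound to $|\dot D|^{1/4}$, Hölder's inequality gives $\int_0^1|\dot D|\le C\eta^{2/3}$. Together with Eq. (31), this settles the last two terms of $R$.

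For $j\le2$ one has $t^j|h^{(j)}|\le C(\delta+\eta^{4/3})(1+t)^{-0.8}$ and $t^j|p^{(j)}|\le C/(1+t)$. Write each convolution in the form $t\int_0^1g_1(tx)g_2(t-tx)\,dx$ and differentiate under the integral. For $j\le2$, the $j$th derivative of the square bracket in $R$ is then bounded by

$$C(\delta+\eta^{4/3})\,t^{-j}\min(t,t^{-3/4}).$$

This proves Eq. (33).

**Nearly overdamped transients.** Assume $\delta+|\nu-1|\le\delta_0$ with $\delta_0$ small. For $T\ge4$, define $t_0=t_0(T)$ by

$$\sum_q\int_0^T[\Phi_q(t)-F_q(t/t_0)]\,dt=0 . \tag{34}$$

The left-hand side decreases strictly with $t_0$. A root is therefore unique, and it persists continuously under small changes of $T$. Put

$$D(t)=\Phi(t_0t)-F(t),\qquad\eta(T)=|t_0-1|+\sup_{t\le T/t_0}(1+t)|D(t)| .$$

By continuous dependence, the root exists for $T=4$, and $\eta(4)\to0$ as $\delta_0\to0$, uniformly in $V$.

As long as $\eta\le1/4$, the rescaled friction is $1/t_0+O(\delta_0)$. Since $Lu=p$, the function $D-(1/t_0-1)u$ solves Eq. (17) with $|b|+[R]_{7/4}\le C(\delta_0+\eta^{4/3})$. By Eq. (28),

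$$|\kappa|+\|D-(1/t_0-1+\kappa)u\|_{T/t_0}\le C(\delta_0+\eta^{4/3}).$$

Equation (34) gives the same bound for $|1/t_0-1+\kappa|\,Z(T/t_0)$. Because $\|u\|_t\le CZ(t)$ and $Z\ge c$, it follows that

$$\eta+\|D\|_{T/t_0}\le C(\delta_0+\eta^{4/3}).$$

For small $\delta_0$, continuity in $T$ keeps the left-hand side below $2C\delta_0$ for all $T$. Take a limit point of $t_0(T)$ for $T\to\infty$. Then

$$|t_0-1|+\|D\|_\infty\le C\delta_0 . \tag{35}$$

A bound on $\|D\|_\infty$ implies Eq. (7), since Eq. (31) controls $\dot D$ for $t\le1$.

**Arbitrary transients.** Assume for now that $Z(\infty)=\sum_q\int_0^\infty(F_q-f_q)\,dt$ is finite. No constant will depend on its value. Keep $\mu$ fixed and consider

$$r_z=(1-z)\bar\nu+zr .$$

These transients are admissible for $0\le z\le1$. Section VI defines $\Phi(t;z)$ in a fixed complex neighborhood of this interval. Choose the constant $\bar\nu$ large and $z_0>0$ small. After the rescaling (5) with $\lambda=\bar\nu$, Eq. (35) applies for $0\le z\le z_0$. Our task is to reach $z=1$.

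We first construct a holomorphic time scale. For real $s\downarrow0$, the bounded holomorphic functions $z\mapsto s\hat\Phi_q(s;z)$ converge to the spectral weight at zero frequency. The limit is holomorphic and real, hence constant. By Eq. (35) it equals $f_q$. So the functions

$$\tau_s(z)=\frac1{Z(\infty)}\sum_q\big[\hat\Phi_q(s;z)-f_q/s\big]$$

have nonnegative real part. By Eq. (35), their values at $z=0$ lie in $[\bar\nu/2,2\bar\nu]$ for small $s$. Montel's theorem yields a holomorphic limit $\tau(z)$ along a sequence $s_j\downarrow0$. This limit has positive real part and is real on $[0,1]$. Harnack's inequality gives $\tau(z)\asymp1$ there.

Suppose that Eq. (7) is known for $0\le z\le z_1$, with a uniform constant and $z_1\ge z_0$. Equation (8) then gives $|\tau(z)-t_0(z)|\le C/Z(\infty)$. Since $\|u\|_\infty\le CZ(\infty)$, Eq. (7) remains true with $\tau(z)$ in place of $t_0(z)$.

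Being completely monotone, $F$ is holomorphic for $\operatorname{Re}t>0$ and bounded there by 1. For fixed $t$, the function

$$z\mapsto\Phi_q(t;z)-F_q(t/\tau(z))$$

is thus holomorphic and bounded by 2. On $[0,z_1]$ it is bounded by $C/(1+t)$.

Take a disc of fixed small radius around $z_1$, slit along its left radius. By the two-constants theorem [13], the function is bounded there by $(C/(1+t))^{\vartheta}\,2^{1-\vartheta}$, where $\vartheta(z)$ is the harmonic measure of the slit. One has $\vartheta\ge0.95$ on $[z_1,z_1+c_2]$, with $c_2$ depending only on the radius.

For these $z$, as long as $z\le 1$, the function $D(t)=\Phi(\tau t;z)-F(t)$ obeys Eq. (32) with $T=\infty$. Equations (33) and (28) require no smallness, and they give $\|D-\kappa u\|_\infty\le C$. Hence $|\hat D(s)-\kappa\hat u(s)|\le C$ for real $s>0$. Along $s=\tau s_j$ one has $\sum_q\hat D_q\to0$, by the definition of $\tau$, and $\sum_q\hat u_q\to Z(\infty)$. Thus $|\kappa|Z(\infty)\le C$, and $\|D\|_\infty\le C$.

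Equation (7) has been extended from $z_1$ to $\min(z_1+c_2,1)$. The step $c_2$ does not depend on the constant in Eq. (7). A bounded number of steps therefore reaches $z=1$.

**Singular points.** It remains to treat $Z(\infty)=\infty$. In this case $T_*=\infty$. Since $Z/t\to0$, Eqs. (16) and (24) show that $B(\infty)$ is irreducible and has a positive fixed vector. So its spectral radius is 1, and it also has a positive left fixed vector. Conversely, if $Z(\infty)<\infty$, then $U=BU+(1-f)^2e$ at $t=\infty$, and the spectral radius is below 1. The remaining points are thus exactly the glass-transition singularities.

Consider the coefficients $\theta V$ with $\theta$ near 1. The iteration quoted in Sec. II shows that $f$ increases with $\theta$. It is therefore differentiable almost everywhere, and there Eq. (6) gives

$$(1-B(\infty))\,\partial_\theta f=(1-f)^2\mathcal F(f).$$

If such a $\theta V$ is singular, the left fixed vector forces $\mathcal F(f)=0$, and hence $f=0$. Then $\theta\mathcal F'(0)$ has spectral radius 1, which holds for at most one $\theta$.

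So $V$ is a limit of nonsingular points, at which Eq. (7) holds with a uniform constant. Pass to a subsequence along which $t_0$ converges. Continuous dependence and Eq. (31) carry Eq. (7) over to the limit. The first proposition is proven.

## VIII. Optimality

Let $M=2$ and $\mathcal F_1=\mathcal F_2=v(x_1+x_2)^2/4$, with $3\le v\le4$. Conditions (H1) and (H2) hold. The transient $(0,1,0)$ gives $F_1=F_2$. The long-time limit is 0 for $v<4$ and $1/2$ for $v=4$.

As second transient take $\mu=K=0$ and $\nu=(2,1)$. Its solution $\Phi$ is completely monotone. Both components have the same memory kernel, so Eq. (29) gives

$$\Phi_1-\Phi_2=\dot\Phi_1*\dot\Phi_2 . \tag{36}$$

For $v<4$, let $t_1<t_2$ be the times at which $F_1$ equals $1/3$ and $1/6$. By continuous dependence, $t_1\to\infty$ as $v\uparrow4$. Between these times,

$$F_1-(1-F_1)m_1\ge F_1(1-2F_1)^2\ge1/54 .$$

Equation (14) gives $Z/t\ge c$ there, and the integral bound in Eq. (12) gives $t_2\le Ct_1$.

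Let $v$ be close to 4, and put $t_v=t_0t_1$. By the first proposition, $\Phi_1$ drops by at least $1/7$ between $t_v$ and $t_0t_2$, and $\Phi_2(t_v)\le1/2$. Since $-\dot\Phi_1$ decreases, $-\dot\Phi_1(t_v)\ge c/t_v$. Equation (36) then yields

$$\Phi_1(t_v)-\Phi_2(t_v)\ge-\dot\Phi_1(t_v)\,[1-\Phi_2(t_v)]\ge c/t_v,\qquad t_v\to\infty . \tag{37}$$

Suppose that some master functions $F^*$ described both transients with a uniform error $o(1/t)$. The first transient would imply $F_1^*-F_2^*=o(1/t)$. The second would then imply $\Phi_1-\Phi_2=o(1/t)$, contradicting Eq. (37). This proves the second proposition.

Equation (36) also gives $\hat\Phi_1(0)-\hat\Phi_2(0)=1$ for all $v<4$. So the constant in Eq. (8) cannot be replaced by a bound which vanishes for $s\to0$.

## IX. Conclusions

Both assertions of Ref. [3] hold with an optimal error term. By Bernstein's theorem there are probability measures $\rho_q$, fixed by the equilibrium structure, such that

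$$\Phi_q(t)=\int_0^\infty e^{-\gamma t/t_0}\,d\rho_q(\gamma)+O(1/t).$$

By Eq. (8), the fluctuation spectrum is $t_0F_q''(\omega t_0)+O(1)$. The susceptibility spectrum therefore differs from its master spectrum by $O(\omega)$. Beyond setting $t_0$, the transient contributes no more than a white-noise background, however long the relaxation time becomes.

The error is small compared with the slow dynamics itself. At a glass-transition singularity, Eq. (16) holds for all $t\ge1$. It gives $Z\ge c\sqrt t$ and hence $F_q-f_q\ge c/\sqrt t$. Therefore, at singularities of any order,

$$\frac{\Phi_q(t)-f_q}{F_q(t/t_0)-f_q}=1+O(t^{-1/2}).$$

The asymptotic laws of MCT have been neither used nor proven here. But any such law for $F$ carries over to $\Phi$, together with all its corrections larger than $1/t$. For hard spheres the critical exponent is $a=0.312$ [3], so this includes the orders $t^{-a}$, $t^{-2a}$ and $t^{-3a}$. In the liquid, Eq. (7) shows that the areas under $\Phi_q$ equal $t_0\int_0^\infty F_q\,dt$ up to a bounded error. One $t_0$ achieves this for all $q$, while the areas diverge at the transition.

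The result has limits. Positive friction is essential for Sec. VI, so the frictionless oscillator and soft-mode examples of Ref. [3] are covered only after some friction is added. The constants are not shown to be uniform for $\nu_*\to0$ or $M\to\infty$. The discrete-dynamics model of Ref. [3] has not been analyzed; the overdamped equation with unit friction takes its place as the definition of the master functions.
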